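\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title[Hessian isometries from an isoparametric Minkowski norm]
{Classification of the Hessian isometries from a Minkowski norm induced by an isoparametric foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Euclidean Minkowski norm on $\R^n$ which is constant on the leaves of an isoparametric foliation of the unit sphere with $d>2$ principal curvatures. We determine all Hessian isometries from $F$ to an arbitrary Minkowski norm. Up to a linear isomorphism, each of them belongs to an explicit family of maps glued from scalar multiplications and multiples of the Legendre transformation of $F$. Such a description was known when the target is induced by the same foliation and the isometry preserves the orientation and fixes the spherical $\xi$-coordinates. We show that these three conditions always hold after a linear change of the target. In particular, if $F$ is real analytic, its Hessian metric determines it among all smooth Minkowski norms, up to linear isomorphisms and duality. The main step is to prove that every Codazzi cubic form on the indicatrix is a locally constant multiple of the Cartan tensor away from the critical points of $F(x)/|x|$.
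\end{abstract}
\maketitle

\section{Introduction}

An isoparametric foliation on the unit sphere $(S^{n-1}(1),g^{\mathrm{st}})$ consists of parallel hypersurfaces $M_t$, $0<t<\tfrac\pi d$, with $d\in\{1,2,3,4,6\}$ distinct constant principal curvatures, and two focal submanifolds $M_0$ and $M_{\pi/d}$ \cite{CR,Mu}. Here $t$ is the distance to $M_0$. The foliations with $d\le2$ are given by the orbits of $SO(k)\times SO(n-k)$, while those with $d>2$ include infinitely many inhomogeneous examples \cite{FKM}.

M. Xu \cite{Xu} brought these foliations into the Hessian geometry of Minkowski norms. A {\it Minkowski norm} is a positively $1$-homogeneous function $F$, positive and smooth on $\R^n\backslash\{0\}$, such that the Hessian $g$ of $E=\tfrac12F^2$ is a Riemannian metric there. A {\it Hessian isometry} between two Minkowski norms is an isometry between these metrics. The norm $F$ is {\it induced by $M_t$} if it is constant on each leaf. It then has the form $F=r\sqrt{2f(t)}$ in the spherical coordinates $(r,t,\xi)$ recalled in Section \ref{ss-foliation}. By \cite[Theorem A]{Xu}, this formula defines a Minkowski norm exactly when $f$ extends to a positive smooth even function of period $\tfrac{2\pi}d$ with
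\begin{equation}\label{Delta}
\Delta:=2ff''-(f')^2+4f^2>0 .
\end{equation}

Linear isomorphisms are Hessian isometries, and so is the Legendre transformation $x\mapsto\operatorname{grad}E$ from a norm to its dual. For $n\ge3$, a Hessian isometry which also preserves the trace of the Cartan tensor is linear; see \cite{Li}. Without this extra information much less is known. Xu and Matveev \cite{XM} glued linear maps and Legendre transformations into new examples, and described the Hessian isometries between two $SO(k)\times SO(n-k)$-invariant norms. For $d>2$, Xu \cite[Theorems D and E]{Xu} proved that such gluing gives every Hessian isometry $\Phi$ from a norm induced by $M_t$, provided that the target is induced by $M_t$ too, that $\Phi$ preserves the orientation, and that $\Phi$ fixes the $\xi$-coordinates. He left the full classification open, even between two norms induced by $M_t$. For a Euclidean source and an arbitrary target, the problem is Laugwitz Conjecture. It was proved for analytic norms by Li and Liu \cite{LL1}, and for smooth norms with $n\geq4$ in the recent preprint \cite{Flat}.

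In this paper we make no assumption on the target or on the map.

\begin{question}\label{question}
Let $F$ be induced by $M_t$. Which Minkowski norms are Hessian isometric to $F$, and what are the Hessian isometries?
\end{question}

Remove from $[0,\tfrac\pi d]$ the points at which $f'$ vanishes to infinite order, and call the components of the remaining set the {\it blocks} of $f$. For any union $\Omega$ of blocks, with indicator function $\mathbf 1_\Omega$, put
\begin{equation}\label{model}
f_\Omega(t)=\tfrac12\exp\int_0^t\mathbf 1_\Omega\,\frac{f'}{f},\qquad
\Phi_\Omega=\operatorname{grad}\big(r^2f_\Omega(t)\big).
\end{equation}
Over each block in $\Omega$, the map $\Phi_\Omega$ is a positive multiple of the Legendre transformation of $F$. Over each open interval disjoint from $\Omega$, it is a positive scalar multiplication. So (\ref{model}) is a closed formula for the gluing in \cite{Xu,XM}. Our main result answers Question \ref{question} for $d>2$.
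\medskip

\noindent{\bf Theorem A.}\ \ {\it Let $F=r\sqrt{2f(t)}$ be a non-Euclidean Minkowski norm induced by an isoparametric foliation $M_t$ with $d>2$.
\begin{enumerate}
\item For each union $\Omega$ of blocks, $F_\Omega=F\circ\Phi_\Omega^{-1}$ is a Minkowski norm induced by $M_t$, and $\Phi_\Omega$ is a Hessian isometry from $F$ to $F_\Omega$ which preserves the orientation and fixes the $\xi$-coordinates.
\item Let $\Phi$ be any Hessian isometry from $F$ to any Minkowski norm $\tilde F$ on $\R^n$. Then there are a unique union $\Omega$ of blocks and a unique $L\in GL(n,\R)$ such that $\Phi=L\circ\Phi_\Omega$. In particular $\tilde F\circ L=F_\Omega$.
\end{enumerate}}
\medskip

If $f$ is constant there are no blocks, and statement (2) becomes Laugwitz Conjecture. Hence \cite{Flat} supplies the one case excluded here. Our proofs do not use that result.

Theorem A rests on a linear statement. A {\it Codazzi cubic form} is a symmetric $3$-tensor field whose covariant derivative is totally symmetric. The Cartan tensor $C$ is one on the indicatrix $S_F=\{F=1\}$, and every Hessian isometry pulls back another. We call the components of $\{t\in(0,\tfrac\pi d)\,|\,f'(t)\ne0\}$ the {\it zones} of $f$, and write $N_t=S_F\cap\R_{>0}M_t$.
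\medskip

\noindent{\bf Theorem B.}\ \ {\it Let $F$ be as in Theorem A and $B$ a smooth Codazzi cubic form on $(S_F,g)$. For each zone $J$ there is a constant $\ell$ such that $B=\ell C$ on $\bigcup_{t\in J}N_t$.}
\medskip

The classification has the following consequences.
\medskip

\noindent{\bf Theorem C.}\ \ {\it Let $F$, $\tilde F$, $\Phi$ and $L$ be as in Theorem A.
\begin{enumerate}
\item If $f'$ has no zero of infinite order in $(0,\tfrac\pi d)$, for instance if $F$ is real analytic, then $\Phi$ is linear, or it is the Legendre transformation of $F$ followed by a linear map.
\item If $\tilde F$ is also induced by an isoparametric foliation with more than two principal curvatures, then $L$ is a positive multiple of an orthogonal map carrying the first foliation to the second.
\item The identity component of the isometry group of $(\R^n\backslash\{0\},g)$ acts linearly. A connected smooth Landsberg manifold with one tangent norm linearly equivalent to $F$ is Berwald.
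\end{enumerate}}
\medskip

Theorem A and part (2) together settle the classification left open in \cite{Xu}. The statement on Landsberg manifolds overlaps with \cite[Corollary 7.2]{LL2}, which already covers every indicatrix with no open subset of constant curvature. Here $f$ may be constant on intervals. We do not treat $d\le2$.

The proof of Theorem B starts from the algebraic restriction that curvature puts on a Codazzi tensor. This idea is classical for $2$-tensors \cite{DS}, and a relative of it is used for quartic forms in \cite{LL1}. We solve the restriction on generic leaves, and cross the other leaves by Holmgren's method. The intervals where $f$ is constant are handled by a volume estimate for a family of convex bodies.

Section 2 computes the Cartan tensor of an induced norm. Section 3 studies Codazzi cubic forms on a generic leaf. Section 4 proves Theorem B, and Section 5 proves Theorems A and C.

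\section{Cartan tensor of a Minkowski norm induced by $M_t$}

\subsection{Hessian metric and Cartan tensor}\label{ss-cartan}
We recall some standard facts \cite[Chapter 14]{BCS}. Let $D$ be the flat connection of $\R^n$, $n\ge3$. The Cartan tensor of a Minkowski norm is $C=\tfrac12D^3E$. For a symmetric $3$-tensor $B$, define $B_X$ by $g(B_XY,Z)=B(X,Y,Z)$. We abbreviate $C_XY$ as $X\cdot Y$. The Levi-Civita connection of $g$ is $D+C$, and $C$ vanishes when one argument is radial. On $(S_F,g)$, with Levi-Civita connection $\nabla$, the tensor $C$ is a Codazzi cubic form and the curvature is
\begin{equation}\label{gauss}
R(X,Y)Z=g(Y,Z)X-g(X,Z)Y-K(X,Y)Z,\qquad K(X,Y)=[C_X,C_Y].
\end{equation}

A Hessian isometry is positively $1$-homogeneous and restricts to an isometry between the indicatrices \cite[Lemma 4.1]{Xu}. If it preserves the Cartan tensor, then it preserves $D$, so it is linear. The Legendre transformation pulls $D$ back to $D+2C$, so it pulls the Cartan tensor of the dual norm back to $-C$.

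\subsection{Isoparametric foliation and its curvature distributions}\label{ss-foliation}
From now on $d>2$. The facts in this paragraph can be found in \cite[Chapter 3]{CR} and \cite[Section 2]{Xu}. All the $M_t$ are compact, connected and real analytic. For $\xi\in M:=M_{\pi/2d}$, let
$$\gamma_\xi(t)=\cos t\ v_1(\xi)+\sin t\ v_2(\xi)$$
be the normal geodesic with $\gamma_\xi(\tfrac\pi{2d})=\xi$ and $\gamma_\xi(t)\in M_t$ for $t\in[0,\tfrac\pi d]$. It spans the {\it normal plane} $\V_\xi$. The point $r\gamma_\xi(t)$ has the {\it spherical coordinates} $(r,t,\xi)$. The points $\gamma_\xi(t)$, $\gamma_\xi(-t)$ and $\gamma_\xi(t+\tfrac{2\pi}d)$ lie in the same leaf. Put
$$t_i=t+\tfrac{i\pi}d,\qquad\mu_i=\cot t_i,\qquad i=0,\dots,d-1 .$$
There is an orthogonal splitting $T_\xi M=\V_\xi^\perp=\E_0\oplus\dots\oplus\E_{d-1}$ such that the differential of $\xi\mapsto\gamma_\xi(t)$ acts on $\E_i$ as a positive constant times $\sin t_i$. Thus $\E_i$ is the eigenspace, for the eigenvalue $\mu_i$, of the shape operator $A$ of $M_t$ (with the appropriate sign). Let $m_i=\dim\E_i$.

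On $M_t$, the tensor $\tau^0(X,Y,Z)=\langle(\nabla^{\mathrm{st}}_XA)Y,Z\rangle$ is totally symmetric by the Codazzi equation. For sections $Y$ of $\E_j$ and $Z$ of $\E_k$,
\begin{equation}\label{tau0}
\tau^0(X,Y,Z)=(\mu_j-\mu_k)\langle D_XY,Z\rangle .
\end{equation}

\begin{lemma}\label{lem-tau}
The tensor $\tau^0$ has the following properties.
\begin{enumerate}
\item It vanishes when two arguments lie in the same $\E_i$.
\item If $|i-j|=1$, then $\tau^0(X,Y,\cdot)\neq0$ for all nonzero $X\in\E_i$ and $Y\in\E_j$.
\item Suppose that some multiplicity is $1$. If $\tau^0(\E_i,\E_j,\E_k)\ne0$ and $\tau^0(\E_i,\E_j,\E_l)\neq0$ with $k\ne l$, then $\tau^0(\E_k,\E_l,\cdot)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{tau0}). For (2) we use the identity from which Cartan's formula is derived \cite[Section 3.1]{CR}. It says that for unit vectors $X\in\E_i$ and $Y\in\E_j$ with $i\ne j$,
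$$1+\mu_i\mu_j=2\sum_{k\ne i,j}\frac{\big|\tau^0(X,Y,\cdot)|_{\E_k}\big|^2}{(\mu_i-\mu_k)(\mu_j-\mu_k)} .$$
If $|i-j|=1$, the left side is $\cos\tfrac\pi d/(\sin t_i\sin t_j)\ne0$.

In (3) the four indices are distinct, so $d=4$ or $6$. By the theorems of Takagi \cite{Ta} and Dorfmeister--Neher \cite{DN}, a foliation with such $d$ and a multiplicity $1$ consists of isotropy orbits of the symmetric space $SO(q+2)/(SO(2)\times SO(q))$ or $G_2/SO(4)$, respectively. The restricted root system is $B_2$ or $G_2$, and the $\E_i$ are the root spaces $\mathfrak p_\alpha$. Extend $Y\in\mathfrak p_\beta$ by the group action. Then for $X\in\mathfrak p_\alpha$, $\alpha\ne\pm\beta$, we have $D_XY\in[\mathfrak k_\alpha,\mathfrak p_\beta]\subset\mathfrak p_{\alpha+\beta}+\mathfrak p_{\alpha-\beta}$. So if $\E_i,\E_j$ correspond to $\alpha,\beta$, then $\E_k,\E_l$ correspond to $\alpha\pm\beta$. The sum $2\alpha$ and the difference $2\beta$ of these are not roots, which proves (3).
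\end{proof}

\subsection{Calculation on the indicatrix}
Let $F=r\sqrt{2f(t)}$ be induced by $M_t$. Then $\operatorname{grad}E=2rf\gamma_\xi(t)+rf'\gamma_\xi'(t)$. Hence the Hessian matrix of $E$ preserves $\V_\xi$, where it has determinant $\Delta$, and acts on $\E_i$ as the scalar
$$\lambda_i=2f+f'\mu_i>0 .$$
On $S_F\backslash(N_0\cup N_{\pi/d})$, let $e$ be the $g$-unit field tangent to the curves $S_F\cap\V_\xi$ along which $t$ increases. The tangent bundle is the $g$-orthogonal sum of $\R e$ and the $\E_i$. Define functions of $t$ by
$$a=\tfrac12e(\log\Delta),\qquad b_i=\tfrac12e(\log\lambda_i).$$
Let $\tau$ be the restriction of $C$ to the leaves $N_t$, and $\tau(X,Y)\in TN_t$ the vector $g$-dual to $\tau(X,Y,\cdot)$.

\begin{lemma}\label{lem-structure}
For $X\in\E_i$ and $Y\in TN_t$ the following hold.
\begin{enumerate}
\item $e\cdot e=ae$, $e\cdot X=b_iX$, $X\cdot Y=b_ig(X,Y)e+\tau(X,Y)$, and $\tau=\tfrac{f'}{2r}\tau^0$.
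\item $\nabla_ee=0$ and $\nabla_Xe=\eta_iX$ for a function $\eta_i$ of $t$. The distribution $\E_i$ is parallel along $e$, and $\R e\oplus\E_i$ is autoparallel.
\item If $m_i=1$, each integral surface of $\R e\oplus\E_i$ lies in a totally geodesic $2$-sphere of revolution in $S_F$, with meridians tangent to $e$ and parallels tangent to $\E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $g$ as a matrix, so that $C_U=\tfrac12g^{-1}D_Ug$. The splitting $\V_\xi\oplus\bigoplus\E_i$ is constant along $\V_\xi$. Hence $C_e$ acts as $b_i$ on $\E_i$, and it preserves $\V_\xi$ with trace $a$. As it kills the radial direction, the three product formulas follow. For sections $Y$ of $\E_j$ and $Z$ of $\E_k$, differentiating $gY=\lambda_jY$ gives $2C(X,Y,Z)=(\lambda_j-\lambda_k)\langle D_XY,Z\rangle$. Comparing with (\ref{tau0}) completes (1).

The connection $\nabla$ is the tangential part of $D+C$. The field $e$ is a combination of $v_1,v_2$ with coefficients depending only on $t$, so $D_Xe$ is $X$ times a function of $t$. For a section $X'$ of $\E_i$, Lemma \ref{lem-tau}(1) and (\ref{tau0}) give $D_XX'\in\V_\xi\oplus\E_i$. With (1), this proves (2).

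It also shows that $\mathbf W=\V_\xi\oplus\E_i$ is constant along an integral curve of $\E_i$ in $M$. So is the vector $\gamma_\xi(-\tfrac{i\pi}d)$. When $m_i=1$, the frame $(v_1,v_2)$ therefore rotates uniformly about this vector in the $3$-space $\mathbf W$, and $F|_{\mathbf W}$ is invariant under these rotations. The matrix $g$ preserves $\mathbf W$ at all points of $\mathbf W\backslash\{0\}$. So $\mathbf W\cdot\mathbf W\subset\mathbf W$ there, and $S_F\cap\mathbf W$ is totally geodesic.
\end{proof}

In particular, Lemma \ref{lem-tau} applies to $\tau$ over each zone, and $F$ is Euclidean only if $f$ is constant.

\section{Codazzi cubic form on a generic leaf}

\subsection{The integrability condition}
A Codazzi cubic form $B$ on $S_F$ gives an endomorphism-valued $1$-form $X\mapsto B_X$ with ${\rm d}^\nabla B=0$. Hence the cyclic sum of $[R(X,Y),B_Z]$ over $X,Y,Z$ vanishes. The constant curvature part of (\ref{gauss}) contributes nothing, by the symmetry of $B$. So
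\begin{equation}\label{integrability}
\sum_{\mathrm{cyc}}[K(X,Y),B_Z]=0 .
\end{equation}
Put $P(X,Y)=[C_X,B_Y]+[B_X,C_Y]$. The tensor $P(X,Y,Z,W)=g(P(X,Y)Z,W)$ equals
\begin{equation}\label{P}
B(X\cdot W,Y,Z)+B(Y\cdot Z,X,W)-B(X\cdot Z,Y,W)-B(Y\cdot W,X,Z),
\end{equation}
and it has the algebraic symmetries of a curvature tensor. By the term linear in $\epsilon$ in the Jacobi identity for the operators $C_X+\epsilon B_X$, equation (\ref{integrability}) is equivalent to $\sum_{\mathrm{cyc}}[P(X,Y),C_Z]=0$, that is, to
\begin{equation}\label{master}
\sum_{\mathrm{cyc}}\big(P(X,Y,U,Z\cdot U')+P(X,Y,U',Z\cdot U)\big)=0 .
\end{equation}
We refer to this equation as $[X,Y,Z;U,U']$.

Write $B_ee=ue+w$ with $w\in TN_t$. On $TN_t$ define the symmetric forms $\sigma=B(e,\cdot,\cdot)$ and $Q=P(e,\cdot,\cdot,e)$. Let $X\in\E_i$, $Y\in\E_j$ and $Z\in\E_k$, where the indices need not be distinct. Then (\ref{P}) gives
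\begin{align}
Q(X,Y)={}&(a-b_i-b_j)\sigma(X,Y)+ub_ig(X,Y)+\tau(X,Y,w),\label{Q}\\
P(X,Y,e,Z)={}&(b_j-b_i)B(X,Y,Z)+\sigma(Y,\tau(X,Z))-\sigma(X,\tau(Y,Z))\nonumber\\
&+b_ig(X,Z)g(w,Y)-b_jg(Y,Z)g(w,X).\label{PZ}
\end{align}
We abbreviate $p_Z=P(X,Y,e,Z)$, $p_X=P(Y,Z,e,X)$ and $p_Y=P(Z,X,e,Y)$.

\begin{lemma}
If $B$ satisfies (\ref{integrability}), then
\begin{align}
&(b_i-b_j)Q(X,Y)=0,\label{E1}\\
&b_ip_X+b_jp_Y+b_kp_Z=0,\label{E2}\\
&(a-b_i-b_j)p_Z=Q(Y,\tau(X,Z))-Q(X,\tau(Y,Z)).\label{E3}
\end{align}
If $X$ and $Y$ are orthonormal, then also
\begin{equation}\label{E4}
b_jQ(X,X)-b_iQ(Y,Y)+(b_i-b_j)P(X,Y,Y,X)=P(X,Y,e,\tau(X,Y)).
\end{equation}
\end{lemma}

\begin{proof}
Equations (\ref{E1}) and (\ref{E2}) are $[e,X,Y;e,e]$ and $[X,Y,Z;e,e]$. The equation $[e,X,Y;e,Z]$ reads
$$(b_k-a)p_Z-b_jp_X-b_ip_Y+Q(Y,\tau(X,Z))-Q(X,\tau(Y,Z))=0 .$$
By (\ref{E2}) and the Bianchi identity $p_X+p_Y+p_Z=0$, we have $-b_jp_X-b_ip_Y=(b_i+b_j-b_k)p_Z$. This gives (\ref{E3}). Finally let $T=\tau(X,Y)$. The equation $[e,X,Y;X,Y]$ says that the left side of (\ref{E4}) equals $-P(e,X,Y,T)-P(Y,e,X,T)$. By the Bianchi identity this is $P(X,Y,e,T)$.
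\end{proof}

\subsection{Solutions at a generic point}
\begin{definition}
A value $t$ in a zone, and the leaf $N_t$, are called generic if $b_0,\dots,b_{d-1}$ are nonzero and distinct, and $a\ne b_i+b_j$ for all $i,j$, including $i=j$.
\end{definition}

This is an open condition. It implies that the numbers $\kappa_i=b_i(a-b_i)$ are distinct.

\begin{lemma}\label{lem-point}
Let $B$ be a symmetric $3$-tensor satisfying (\ref{integrability}) at a point of a generic leaf. Then there is $\ell\in\R$ such that:
\begin{enumerate}
\item $w\perp\E_i$ whenever $m_i\ge2$;
\item $Q(X,Y)=0$ and $P(X,Y,e,X)=0$ for $X\in\E_i$ and $Y\in\E_j$ with $i\ne j$;
\item $u=\ell a$, and on each $\E_i$ we have $\sigma=\ell b_ig$ and $Q=2\ell\kappa_ig$;
\item if $w=0$, then $B=\ell C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take orthonormal $X,Y\in\E_i$ and $Z=X$. Then (\ref{PZ}) and (\ref{E3}) give $(a-2b_i)b_ig(w,Y)=0$, which is (1). Moreover (\ref{E4}) gives $Q(X,X)=Q(Y,Y)$. So, whatever $m_i$ is, on $\E_i$ we have $Q=q_ig$ and, by (\ref{Q}), $\sigma=\sigma_ig$, where
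\begin{equation}\label{qi}
q_i=(a-2b_i)\sigma_i+ub_i .
\end{equation}
Part (2) follows from (\ref{E1}), and from (\ref{E3}) with $Z=X$, because $\tau(X,Y)\perp\E_i$. Now (\ref{Q}) gives
\begin{equation}\label{offdiag}
(a-b_i-b_j)\sigma(X,Y)=-\tau(X,Y,w),\qquad X\in\E_i,\ Y\in\E_j,\ i\neq j .
\end{equation}

For (3), let $j=i+1$ and take unit vectors $X\in\E_i$, $Y\in\E_j$. Define $c$ and $\ell$ by $\sigma_i=c+\ell b_i$ and $\sigma_j=c+\ell b_j$. By Lemma \ref{lem-tau}(2), $T=\tau(X,Y)\ne0$. Let $Z\in\E_k$ be any nonzero component of $T$. Then $i,j,k$ are distinct and $\hat\tau:=\tau(X,Y,Z)=g(Z,Z)\ne0$. Put $\hat B=B(X,Y,Z)$.

We claim that $\sigma(X,\tau(Y,Z))=\sigma_i\hat\tau$, and likewise after permuting $X,Y,Z$. If all multiplicities are at least $2$, then $w=0$ by (1), and the claim follows from (\ref{offdiag}). Otherwise, suppose that $\tau(Y,Z)$ has a nonzero component in $\E_l$ with $l\ne i$. Lemma \ref{lem-tau}(3) gives $\tau(\E_i,\E_l,\cdot)=0$, so $\sigma(\E_i,\E_l)=0$ by (\ref{offdiag}). This proves the claim.

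Hence $p_Z=(b_j-b_i)\hat B+(\sigma_j-\sigma_i)\hat\tau$, and cyclically. Equation (\ref{E2}) becomes $\sum_{\mathrm{cyc}}b_k(\sigma_j-\sigma_i)=0$, so $\sigma_k=c+\ell b_k$ as well. Equation (\ref{E3}) reads $(a-b_i-b_j)p_Z=(q_j-q_i)\hat\tau$. After inserting (\ref{qi}) and dividing by $b_j-b_i$, it becomes
$$(a-b_i-b_j)(\hat B-\ell\hat\tau)=(u-\ell a-2c)\hat\tau .$$
The same holds with $(j,k)$ in place of $(i,j)$. Since $b_i\ne b_k$, we get $\hat B=\ell\hat\tau$ and $u=\ell a+2c$. Therefore $q_i=ac+2\ell\kappa_i$ and $q_j=ac+2\ell\kappa_j$. Summing over the components $Z$ of $T$, we also get
\begin{align*}
P(X,Y,e,T)&=2\ell(b_j-b_i)g(T,T),\\
P(X,Y,Y,X)&=b_i\sigma_j+b_j\sigma_i-2B(X,Y,T)=c(b_i+b_j)+2\ell b_ib_j-2\ell g(T,T).
\end{align*}
With these values (\ref{E4}) reduces to $(b_j-b_i)(a-b_i-b_j)c=0$. So $c=0$, and $\ell=\sigma_i/b_i=\sigma_{i+1}/b_{i+1}$ is independent of $i$. This proves (3).

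For (4), note that $C$ itself satisfies (\ref{integrability}). Replace $B$ by $B-\ell C$. By (3) and (\ref{offdiag}), we then have $B_e=0$, so $Q=0$. By (\ref{E3}), $P$ vanishes whenever one argument is $e$. By (\ref{PZ}), $B(\E_i,\E_j,\cdot)=0$ for $i\ne j$. Equation (\ref{master}) for the triple $e,X,Y$ now says that $P(X,Y)$ commutes with $C_e$, so $P(X,Y)$ preserves every $\E_i$. Take $X,X'\in\E_i$, and $Y,Z\in TN_t$ orthogonal to $\E_i$. Then (\ref{P}) gives
$$0=P(Y,X,X',Z)=\tau(Y,Z,B_XX').$$
As $B_XX'\in\E_i$, Lemma \ref{lem-tau}(1) and (2) force $B_XX'=0$. Thus $B=0$.
\end{proof}

\subsection{Solutions along a generic leaf}
It remains to remove the components of $w$ of multiplicity $1$. Here we use that $B$ is defined on the whole indicatrix.

\begin{lemma}\label{lem-leaf}
Let $B$ be a smooth Codazzi cubic form on $S_F$. Along each generic leaf, $B$ is a constant multiple of $C$.
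\end{lemma}

\begin{proof}
Lemma \ref{lem-point} defines a smooth function $\ell$ on the open union of the generic leaves. Since ${\rm d}^\nabla B={\rm d}^\nabla C=0$, the tensor $P$ satisfies the second Bianchi identity. For a unit section $X$ of $\E_i$ and a section $Y$ of $\E_j$, $j\ne i$, this gives
$$(\nabla_YP)(e,X,X,e)+(\nabla_eP)(X,Y,X,e)+(\nabla_XP)(Y,e,X,e)=0 .$$
We evaluate the terms by Lemma \ref{lem-structure}(2) and Lemma \ref{lem-point}(2),(3). The first is $2\kappa_iY(\ell)$, since $\nabla_Ye\in\R Y$ and $\nabla_YX\perp X$. The second vanishes, since $e$, $\E_i$ and $\E_j$ are parallel along $e$. The third vanishes, since $\nabla_Xe\in\R X$, $\nabla_XX\in\R e\oplus\E_i$ and $\nabla_XY\perp\R e\oplus\E_i$. The $\kappa_i$ are distinct and $d>2$, so for each $j$ we can choose $i\ne j$ with $\kappa_i\ne0$. Hence $\ell$ depends only on $t$, and so do $u$ and the $\sigma_i$.

Suppose $m_i=1$, and consider a sphere of revolution from Lemma \ref{lem-structure}(3). Away from its poles the metric is ${\rm d}s^2+\rho(s)^2{\rm d}\phi^2$. Extend our notation to this region by $e=\partial_s$, $X=\rho^{-1}\partial_\phi$, $u=B(e,e,e)$, $w_i=B(e,e,X)$ and $\sigma_i=B(e,X,X)$. The equations $(\nabla_eB)(X,e,e)=(\nabla_XB)(e,e,e)$ and $(\nabla_XB)(e,e,X)=(\nabla_eB)(e,X,X)$ read
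$$\partial_s(\rho^3w_i)=\rho^2\partial_\phi u,\qquad
\partial_\phi w_i=\rho\,\partial_s\sigma_i+(\partial_s\rho)(2\sigma_i-u).$$
By the first, $\rho^3\int_0^{2\pi}w_i\,{\rm d}\phi$ is independent of $s$. It tends to $0$ at the poles, so $w_i$ has mean zero on every parallel. On a parallel in a generic leaf, the second equation shows that $\partial_\phi w_i$ is constant. By periodicity $w_i$ is constant there, and hence zero.

With Lemma \ref{lem-point}(1) we get $w=0$, and Lemma \ref{lem-point}(4) finishes the proof.
\end{proof}

\section{Codazzi cubic form over a zone}

\subsection{Existence of a generic leaf}
Genericity may fail on a whole interval. It cannot fail on a whole zone, because $f'$ vanishes at both ends.

\begin{lemma}\label{lem-generic}
Every zone $J=(t^-,t^+)$ contains a generic value.
\end{lemma}

\begin{proof}
Let $\varphi_\nu$ run through the functions $\lambda_i$, $\lambda_i/\lambda_j$ with $i\ne j$, and $\Delta/(\lambda_i\lambda_j)$ with any $i,j$. A value is generic exactly when no $\varphi_\nu'$ vanishes there. Assume that $\prod_\nu\varphi_\nu'=0$ on $J$.

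We first show that $f$ is analytic on $J$. The condition $\varphi_\nu'=0$ is an analytic ODE for $f$ of order two or three. Its highest derivative enters linearly, with coefficient $\mu_i$, $2f(\mu_i-\mu_j)/\lambda_j^2$ or $2f/(\lambda_i\lambda_j)$ respectively. Since
\begin{equation}\label{lambda'}
\lambda_i'=f'+f''\mu_i-f'\mu_i^2,
\end{equation}
we have $\mu_i\ne0$ at each zero of $\lambda_i'$ in $J$. So near any point of $J$ where it holds, each ODE can be solved for its highest derivative.

Fix $\bar t\in J$, and call $\nu$ active if $\varphi_\nu'$ vanishes to infinite order at $\bar t$. The other $\varphi'_\nu$ have no zero in a punctured neighborhood of $\bar t$. So near $\bar t$, finitely many closed sets on which an active ODE holds cover the line, and their interiors have dense union. The Taylor series of $f$ at $\bar t$ solves each active ODE formally. It is therefore the Taylor series of an analytic function $f_*$ solving all of them. After one differentiation if necessary, each active ODE has the form $f'''=H_\nu(t,f,f',f'')$. Thus near $\bar t$ the difference $y=f-f_*$ satisfies
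$$|y'''|\le\mathrm{const}\cdot(|y|+|y'|+|y''|)$$
on a dense set, hence everywhere. By Gronwall's inequality, $y=0$ near $\bar t$.

So $f$ is analytic on $J$, and a single $\varphi_\nu$ is constant on $J$.

{\bf Case 1}. $\lambda_i$ is constant. Then $f=c_1+c_2\cos^2t_i$ on $J$, with $c_2\neq0$. The zeros of $f'=-c_2\sin2t_i$ are $\tfrac\pi2$ apart. This contradicts $f'(t^\pm)=0$ and $t^+-t^-\le\tfrac\pi3$.

{\bf Case 2}. $\lambda_i/\lambda_j$ or $\Delta/(\lambda_i\lambda_j)$ is constant. Let $\theta=t+\arctan\tfrac{f'}{2f}$, the polar angle of $\operatorname{grad}E$. Then
$$\theta'=\frac{\Delta}{4f^2+(f')^2}>0,\qquad
\lambda_i=\sqrt{4f^2+(f')^2}\ \frac{\sin(\theta+\frac{i\pi}d)}{\sin t_i}.$$
The function $\theta$ is smooth and odd. It fixes $t^\pm$ and no point of $J$. Let $\psi$ be a primitive of $1/(\sin t_i\sin t_j)$ on $(0,\tfrac\pi d)$. Then $\Delta/(\lambda_i\lambda_j)=(\psi\circ\theta)'/\psi'$. For $i\ne j$ we may take $\psi$ to be a multiple of $\log(\sin t_j/\sin t_i)$, and then $\psi\circ\theta-\psi$ is a multiple of $\log(\lambda_j/\lambda_i)$. In both situations, therefore,
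$$\psi\circ\theta=c_1\psi+c_2\quad\mbox{on }J$$
for some constants $c_1,c_2$. If $\psi$ is finite at $t^\pm$, this affine map has two fixed points. Then $\theta=t$ on $J$, a contradiction.

Otherwise we may assume $t^-=0$ and $i=0$, after exchanging the two focal submanifolds or the two indices if necessary. If $j=0$, take $\psi=-\cot t$. If $j>0$, then near $0$ the function $\psi\circ\theta-\psi$ is bounded and $\psi$ is not, so $c_1=1$. Moreover $\sin t_j/\sin t$ is a nonconstant affine function of $\cot t$. For every $j$ we obtain
$$\cot\theta=c_3\cot t+c_4\quad\mbox{on }J .$$
Since $\theta$ is odd, $\cot\theta=1/(\theta'(0)t)+O(t)$, so $c_4=0$. Evaluating at $t^+\le\tfrac\pi3$ gives $c_3=1$. Again $\theta=t$ on $J$, a contradiction.
\end{proof}

\subsection{Unique continuation and proof of Theorem B}
\begin{lemma}\label{lem-chi}
At each point over a zone, the tensor $\chi(X,Y,Z)=g(K(X,Y)e,Z)$ on $TN_t$ is nonzero.
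\end{lemma}

\begin{proof}
For $X\in\E_i$ and $Y\in\E_j$ we have $\chi(X,Y,Z)=(b_j-b_i)\tau(X,Y,Z)$. By (\ref{lambda'}), for any number $\beta$, the condition $\lambda_i'=\beta\lambda_i$ is a quadratic equation for $\mu_i$ with leading coefficient $-f'\ne0$. So no three of the $b_i$ coincide. By Lemma \ref{lem-tau}, $\tau(\E_i,\E_j,\E_k)\neq0$ for some distinct $i,j,k$, and we can order them so that $b_i\ne b_j$.
\end{proof}

The next lemma is a Holmgren type theorem. Since $f$ is only smooth, we use Ovsyannikov's iteration (see \cite{Tr}), which needs analyticity only along the leaves.

\begin{lemma}\label{lem-holmgren}
Let $J$ be a zone. If a smooth Codazzi cubic form $B$ vanishes at all points of $N_{\bar t}$ for one $\bar t\in J$, then it vanishes over $J$.
\end{lemma}

\begin{proof}
Let $\Psi=(w,\sigma,B|_{TN_t})$ collect the components of $B$ other than $u$. Take (\ref{integrability}) for the triple $X,Y,e$, apply it to $e$, and pair it with $Z$, where $X,Y,Z\in TN_t$. The only term containing $u$ is $u\chi(X,Y,Z)$. By Lemma \ref{lem-chi}, we may contract with $\chi$ and divide by $|\chi|^2$. This expresses $u$ as a linear function of $\Psi$.

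Using the coordinates $(t,\xi)$ and the inclusion $TM\subset M\times\R^n$, regard $\Psi(t)$ as a vector-valued function on $M$. The equations $(\nabla_eB)(X,\cdot,\cdot)=(\nabla_XB)(e,\cdot,\cdot)$ for $X\in TN_t$ take the form
$$\partial_t\Psi=\mathcal D(t)\Psi,$$
where $\mathcal D(t)$ is a matrix of first order linear differential operators on $M$. Its coefficients are rational expressions, with nonvanishing denominators, in finitely many smooth functions of $t$ and finitely many analytic functions on $M$. The same is true for its formal $L^2(M)$-adjoint $\mathcal D^*(t)$.

Restrict $t$ to a compact interval around $\bar t$. For some $\epsilon>0$, the coefficients of $\mathcal D^*(t)$, written in the ambient coordinates, extend to uniformly bounded holomorphic functions on the $\epsilon$-neighborhood of $M$ in $\mathbb C^n$. Let $\|\cdot\|_\delta$ be the supremum norm on the $\delta$-neighborhood. Cauchy's estimate gives $c>0$ such that, for holomorphic $\varphi$,
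$$\|\mathcal D^*(t)\varphi\|_{\delta'}\le\frac{c}{\delta-\delta'}\|\varphi\|_\delta,\qquad0<\delta'<\delta\le\epsilon .$$
Since $\Psi(\bar t)=0$, we have $(\Psi(t),\varphi)_{L^2}=\int_{\bar t}^t(\Psi(s),\mathcal D^*(s)\varphi)_{L^2}\,{\rm d}s$. For a vector-valued polynomial $\varphi$, iterate this identity $k$ times, decreasing $\delta$ by $\tfrac\epsilon{2k}$ each time. We get
$$|(\Psi(t),\varphi)_{L^2}|\le\sup_s\|\Psi(s)\|_{L^1}\,\frac{|t-\bar t|^k}{k!}\Big(\frac{2ck}\epsilon\Big)^k\|\varphi\|_\epsilon .$$
The right side tends to $0$ as $k\to\infty$ if $|t-\bar t|<\tfrac\epsilon{6c}$. Polynomials are dense in $L^2(M)$, so $\Psi(t)$, and with it $u$, vanishes for $t$ near $\bar t$. Thus the set of $t\in J$ with $B=0$ along $N_t$ is open. It is also closed.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem-generic}, $J$ contains a generic value $\bar t$. By Lemma \ref{lem-leaf}, there is a constant $\ell$ such that the Codazzi cubic form $B-\ell C$ vanishes along $N_{\bar t}$. Now apply Lemma \ref{lem-holmgren}.
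\end{proof}

\section{Classification of Hessian isometries}

\subsection{The Euclidean part of the indicatrix}
Where $f$ is constant, the Codazzi equation has many solutions and we need the Gauss equation too. The next proof uses a family of flat connections whose unitary counterpart appears in \cite{Flat}. Volume inequalities were applied to flat Hessian metrics by Schneider \cite{Sc}.

\begin{lemma}\label{lem-flat}
Let $B$ be a smooth Codazzi cubic form on $(S^{n-1}(1),g^{\mathrm{st}})$, $n\geq3$, with $[B_X,B_Y]=0$ for all $X,Y$. Suppose $B$ vanishes at all points of a connected submanifold $\Gamma$ whose convex hull contains a ball around the origin. Then $B=0$.
\end{lemma}

\begin{proof}
At $x\in S^{n-1}(1)$, extend $B_X$ to a symmetric $n\times n$ matrix by $B_Xx=0$. The symmetry of $B$ and $\nabla B$ says that this matrix-valued $1$-form is closed. Its values at each point commute and the sphere is simply connected. So for each $z\in\R$ there is a map $G:S^{n-1}(1)\to GL(n,\R)$ with ${\rm d}G(X)=zGB_X$ and $G=I$ on $\Gamma$. We have $\det G=\exp(z\varphi)$, where $\varphi$ is the function with ${\rm d}\varphi(X)=\operatorname{tr}B_X$ and $\varphi|_\Gamma=0$.

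Put $y(x)=Gx$ and $y^*(x)=(G^{-1})^Tx$. Then ${\rm d}y(X)=GX$ and ${\rm d}y^*(X)=(G^{-1})^TX$, so
$$\langle y^*,y\rangle=1,\qquad\langle y^*,{\rm d}y\rangle=0,\qquad\langle{\rm d}y^*,{\rm d}y\rangle=g^{\mathrm{st}} .$$
Thus $y$ is a closed immersed hypersurface whose second fundamental form with respect to the normal $y^*$ is negative definite. By Hadamard's theorem it is an embedding onto the boundary of a convex body $\mathcal K_z$, and $\langle y^*(x),\cdot\rangle\le1$ on $\mathcal K_z$ for every $x$.

For $x\in\Gamma$ we have $y^*(x)=x$. So all the $\mathcal K_z$ lie in the polar body of the convex hull of $\Gamma$, which is bounded. By the divergence theorem,
$$n\operatorname{vol}(\mathcal K_z)=\int_{S^{n-1}(1)}\det G=\int_{S^{n-1}(1)}\exp(z\varphi).$$
This stays bounded as $z\to\pm\infty$ only if $\varphi=0$. Hence $B$ is trace-free. For an orthonormal basis $X_\alpha$ we conclude that $0=\sum_{\alpha,\beta}\langle[B_{X_\alpha},B_{X_\beta}]X_\beta,X_\alpha\rangle=-|B|^2$.
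\end{proof}

\subsection{Proof of Theorem A}
(1) Extend $\Omega$ by the symmetries of $f$. The function $\mathbf 1_\Omega$ is locally constant except at points where $f'$ vanishes to infinite order. So $\mathbf 1_\Omega f'/f$ is smooth, with $k$-th derivative $\mathbf 1_\Omega(f'/f)^{(k)}$. It is odd and $\tfrac{2\pi}d$-periodic, so $f_\Omega$ is smooth, even and $\tfrac{2\pi}d$-periodic. At each point the $2$-jet of $f_\Omega$ is a positive multiple of that of $f$ or of $1$. Hence $f_\Omega$ satisfies (\ref{Delta}), and $r\sqrt{2f_\Omega(t)}$ is a Minkowski norm induced by $M_t$. Its Legendre transformation $\Phi_\Omega$ is an orientation preserving diffeomorphism of $\R^n\backslash\{0\}$, given by
$$(r,t,\xi)\mapsto\Big(r\sqrt{4f_\Omega^2+(f_\Omega')^2},\ t+\arctan\tfrac{f_\Omega'}{2f_\Omega},\ \xi\Big).$$
So $F_\Omega$ is smooth, positive, $1$-homogeneous and constant on each $M_t$.

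Over $\Omega$, the map $\Phi_\Omega$ is locally a positive multiple of $\operatorname{grad}E$. Over the interior of the complement, it is locally a scalar multiplication. So it pulls the Hessian of $\tfrac12F_\Omega^2$ back to $g$ on a dense set, hence everywhere. This proves (1). We also see that $\Phi_\Omega$ pulls the Cartan tensor of $F_\Omega$ back to $-C$ over $\Omega$, and to $C$ over the interior of the complement.

(2) Let $B$ be the pullback to $S_F$ of the Cartan tensor of $\tilde F$. It is a Codazzi cubic form, and (\ref{gauss}) gives $[B_X,B_Y]=K(X,Y)$. Over a zone, $B=\ell C$ by Theorem B, and $K\ne0$ by Lemma \ref{lem-chi}. So $\ell=\pm1$.

Let $I$ be a component of the interior of $\{f'=0\}$, taken relative to $[0,\tfrac\pi d]$. Over $I$ we have $C=0$, and radial projection is an isometry onto $\bigcup_{t\in I}M_t$ with the metric $g^{\mathrm{st}}$. Each point in the boundary of this region is a limit of points over zones, where $|\nabla^kB|=|\nabla^kC|$ for all $k$. Hence $B$, like $C$, vanishes to infinite order on the boundary. Extending by zero, we get a smooth Codazzi cubic form on the round sphere with commuting operators. Since $f$ is not constant, it vanishes along at least one focal submanifold $\Gamma$. Every normal plane meets $\Gamma$ in the vertices of a regular $d$-gon, and the normal planes cover $\R^n$. So the convex hull of $\Gamma$ contains the ball of radius $\cos\tfrac\pi d>0$. By Lemma \ref{lem-flat}, $B=0=C$ over $I$.

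Inside a block the zeros of $f'$ are isolated. Suppose that the sign $\ell$ changes at such a zero $\bar t$. Then $B-C$ and $B+C$ both vanish to infinite order along $N_{\bar t}$, and so does $C$. As $\tau=\tfrac{f'}{2r}\tau^0$ and $\tau^0\ne0$, the function $f'$ vanishes to infinite order at $\bar t$. This is impossible in a block, so each block carries one sign.

Let $\Omega$ be the union of the blocks with sign $-1$. Then $\Phi$ and $\Phi_\Omega$ pull back the same Cartan tensor over all zones and all intervals $I$. Their union is dense, so the Hessian isometry $L=\Phi\circ\Phi_\Omega^{-1}$ preserves the Cartan tensor. By Section \ref{ss-cartan} it is linear. Finally, every block contains a zone, and $C\neq0$ over a zone. So $B$ determines $\Omega$, and then $\Phi$ determines $L$. \qed

\subsection{Proof of Theorem C}
(1) There is exactly one block. So $\Phi_\Omega$ is the identity or a positive multiple of the Legendre transformation of $F$.

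(2) Let $q$ be a trace-free quadratic form on $\R^n$, and $\bar q(t)$ the mean of $q(\gamma_\xi(t))$ over $\xi\in M$. For $t\notin\tfrac\pi d\mathbb Z$, the map $\xi\mapsto\gamma_\xi(t)$ covers a leaf with constant Jacobian, so $\bar q(t)$ is the mean of $q$ over this leaf. Thus $\bar q$ has period $\tfrac{2\pi}d$. It is also a combination of $1$, $\cos2t$ and $\sin2t$, so it is constant. The constant is $0$, because $q$ has mean zero on the sphere.

It follows that $\int_{\{F_\Omega\le1\}}xx^T{\rm d}x$ is a scalar matrix, and the same holds for $\tilde F$. Since $L$ maps one unit ball onto the other, $LL^T$ is scalar. The norm $F_\Omega$ is not Euclidean, so its restriction to the unit sphere has a nonempty regular level set. A component of this set is a hypersurface of the first foliation, and the orthogonal part of $L$ maps it to a hypersurface of the second. An isoparametric foliation is determined by any one of its hypersurfaces, which proves (2).

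(3) Let $\Phi_s$ be a smooth family of Hessian isometries from $F$ to smoothly varying Minkowski norms, with $\Phi_0$ the identity of $(\R^n,F)$. By Theorem A, at each point the pulled back Cartan tensor is $C$ or $-C$. It is continuous in $s$, so it is always $C$, and every $\Phi_s$ is linear. This proves the first statement.

On a Landsberg manifold, the parallel transports along a curve form such a family \cite[Proposition 4.4.1]{CS}. So the transport along each curve starting at the given point is linear. Any other transport is the composition of one of these with the inverse of another. A Finsler metric with linear parallel transport is Berwald \cite[Section 4.3]{CS}. \qed

\end{document}
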